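\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Gradient staircases for generating families]
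{Gradient staircases for generating families:\\ a proof of the Henry--Rutherford conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating family homology of a Legendrian link in $\R^3$ is computed by counting gradient trajectories of a difference function $w(x,y)$. We slow down the base variable $x$ by a factor $\eps$, with $0<\eps\ll1$. Henry and Rutherford conjectured that the rigid trajectories then correspond to \emph{gradient staircases}, which alternate between slow motion in the fiber critical set and jumps at fixed $x$.

We prove this for every generic generating family which is linear at infinity. Reparameterized trajectories converge to staircases. Conversely, for small $\eps$ each staircase between critical points of adjacent index is approximated by exactly one trajectory, and this trajectory is transverse. One type of staircase requires a new gluing argument: it jumps from a fold of the critical set to another fold, and the slow motion is reversed during the jump.
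\end{abstract}
\maketitle

\section{Introduction}

A gradient flow in which one scalar variable relaxes much more slowly than the others has the form
\begin{subequations}\label{sys}
\begin{align}
\dot x&=-\eps\,\partial_xw(x,y)&&\text{in }\R,\\
\dot y&=-\nabla_yw(x,y)&&\text{in }\R^n,
\end{align}
\end{subequations}
with $0<\eps\ll1$. If $w(x,\cdot)$ is not convex, the set $\{\nabla_yw=0\}$ has several sheets. One then expects a solution to creep along a sheet, to jump to another one at frozen $x$, to creep again, and so on.

System \eqref{sys} arises in contact topology. A \emph{generating family} for a Legendrian link $L\subset\R^3$ is a function $F:\R\times\R^N\to\R$ such that $L=\{(x,\partial_xF,F):\partial_eF=0\}$. Its \emph{difference function} is
\begin{equation}\label{diff}
w(x,y)=F(x,e_1)-F(x,e_2),\qquad y=(e_1,e_2)\in\R^n,\quad n=2N.
\end{equation}
The critical points of $w$ with positive value are the Reeb chords of $L$. The Morse complex that they generate computes the \emph{generating family homology} \cite{Tra01}, which Fuchs and Rutherford \cite{FuR11} identified with a linearized contact homology.

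The differential of this complex counts trajectories in dimension $2N+1$, and these cannot be read off from the front of $L$. Henry and Rutherford \cite{HeR13} proposed to count \emph{gradient staircases} instead, namely the creeping and jumping curves described above. They related staircases to the chord paths of their combinatorial DGA. In \cite[Sec.\,6]{HeR13} they conjectured that staircases are precisely the limits of the trajectories of \eqref{sys} as $\eps\downarrow0$.

Let us describe the closest earlier work. The compactness half of the problem was studied in Falcon's thesis \cite{Fal}, also over bases of higher dimension. To our knowledge the other half, the existence and uniqueness of a trajectory near each staircase, has remained open. Schecter and Xu \cite{ScX14} proved a correspondence between trajectories and fast-slow orbits for generic Lagrange multiplier functions $w=f(y)+x\mu(y)$, using the exchange lemmas of geometric singular perturbation theory \cite{Fen79,JoK94,Sch08}. When $x$ is a prescribed function of time, \eqref{sys} is a vanishing-viscosity problem, for which we refer to \cite{Zan07,AgR17}.

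These results do not cover \eqref{diff}, because a difference function is not a generic family in $x$, even when $F$ is. A single degenerate critical point $e$ of $F(x,\cdot)$ produces several folds $(x,e,e_2)$ in the same fiber, and jumps between these folds survive every perturbation of $F$. If $\partial_xw$ changes sign during such a jump, a staircase may arrive on one branch of a cusp and turn back along the other. We call this a \emph{reflection}. The two singular manifolds which have to be matched at a reflection are tangent to each other, so the usual transversality argument is not available.

Our main result, Theorem \ref{th:main}, proves the conjecture. It states that, for generic data, for chords $a,b$ with Morse indices $\ind a=\ind b+1$, and for all small $\eps$, there is a bijection
\begin{equation}\label{bij}
\{\text{staircases from $a$ to $b$}\}\ \longleftrightarrow\ \{\text{trajectories of \eqref{sys} from $a$ to $b$}\}.
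\end{equation}
Each of these trajectories is transverse and converges to its staircase. Hence the staircase count is the Morse differential itself. We work in the setting of \cite{HeR13}, where the base is one-dimensional. We do not treat bases of higher dimension, nor flow trees.

The proof has two parts. First, we reparameterize the trajectories so that the jumps remain visible in the limit, as in \cite{EfM06}; our parameter is the dissipated energy. As in \cite{AgR17}, compactness comes from the fact that a finite set of critical points cannot contain a nontrivial continuum. An index count then leaves four types of jump. Secondly, we transport the unstable manifold of $a$ along the staircase, following the strategy of \cite{JoK94,ScX14}. At a reflection we use a scattering map, in the sense of \cite{DLS08}, to reduce the matching to the intersection of two plane curves. These are tangent in the limit. For $\eps>0$, however, one decreases and the other increases, with slopes which dominate all error terms.

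\paragraph{\bf Plan of the paper} Section \ref{s:setup} contains the assumptions and the local coordinates. In Section \ref{s:est} we derive estimates which are uniform in $\eps$. In Section \ref{s:lim} we pass to the limit and classify the rigid staircases. Section \ref{s:rec} constructs the trajectories and proves \eqref{bij}. Section \ref{s:ex} illustrates reflections.

\paragraph{\bf Notation} We write $q=(x,y)\in\calQ:=\R\times\R^n$ and call $\{x\}\times\R^n$ a \emph{fiber}. The vector field \eqref{sys} is $X_\eps$ and its flow is $\Phi^t_\eps$, also for $\eps=0$. The positive constants $c,C$ never depend on $\eps$.

\section{Setup}\label{s:setup}

Let $F:\R\times\R^N\to\R$ be smooth, put $F_x:=F(x,\cdot)$, and let $(g_x)$ be a smooth family of Riemannian metrics on $\R^N$. We take $w$ from \eqref{diff} and compute $\nabla_y$ with $g_x\oplus g_x$. For $\eps>0$, $X_\eps$ is the negative gradient of $w$ for the metric $\eps^{-1}\mathrm dx^2\oplus g_x\oplus g_x$.

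A \emph{chord} is a critical point of $w$ with positive value. A \emph{flow line} is a nonconstant orbit of $-\nabla F_x$ joining two critical points of $F_x$.

\begin{description}
\item[Behavior at infinity \textup{(F$_0$)}] There are $R>0$ and a linear function $\ell\ne0$ such that $F(x,e)=\ell(e)$ and $g_x$ is Euclidean for $(x,e)\notin(-R,R)\times B_R$.
\item[Singularities \textup{(F$_1$)}] Each degenerate critical point of a function $F_x$ is a \emph{birth-death point}: the kernel of $\rmD^2F_x$ is spanned by a vector $\zeta$ with $\rmD^3F_x[\zeta,\zeta,\zeta]\neq0$ and $\partial_x\rmD F_x[\zeta]\ne0$. The chords are nondegenerate. There are finitely many birth-death points and chords, and they lie over pairwise distinct values of $x$. We call $\calX$ the set of these values.
\end{description}

For a critical point $e$ of $F_x$, let $\mu(e)$ be the number of negative eigenvalues of the Hessian, plus $\frac12$ if $e$ is degenerate. The \emph{drop} of a flow line from $e$ to $e'$ is $\mu(e)-\mu(e')$. The unstable and stable sets of a birth-death point $e$ are manifolds with boundary, of dimensions $\mu(e)+\frac12$ and $N-\mu(e)+\frac12$. Their boundaries are the strong unstable and the strong stable manifold.

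\begin{description}
\item[Special fibers \textup{(T$_1$)}] For $x\in\calX$ and critical points $e\ne e'$ of $F_x$, the manifolds $W^u(e)$ and $W^s(e')$ are transverse, and the boundary of either is transverse to the other.
\item[Handle slides \textup{(T$_2$)}] All flow lines over $\R\setminus\calX$ have positive drop, except for finitely many \emph{handle slides}. These have drop $0$ and lie over distinct values of $x$. Along a handle slide from $e$ to $e'$, the manifolds $\bigcup_x\{x\}\times W^u(e(x))$ and $\bigcup_x\{x\}\times W^s(e'(x))$ are transverse, where $e(x),e'(x)$ are the continuations of $e,e'$.
\end{description}

Conditions (F$_1$), (T$_1$), (T$_2$) are the usual generic conditions of Cerf theory \cite{Cer70,HaW73}, cf.\ also \cite[Sec.\,4]{HeR13}. All four assumptions are in force throughout.

\paragraph{\bf The fiber critical set.} Put
\[
\Sigma:=\{q\in\calQ:\ \nabla_yw(q)=0,\ w(q)>0\},\qquad \iota(x,e_1,e_2):=\mu(e_1)+N-\mu(e_2).
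\]
On $\Sigma$ we have $e_1\neq e_2$, so at most one of these points is degenerate. If one is, we call $q$ a \emph{fold}. Otherwise $q$ is \emph{regular}, and $\iota(q)$ is the Morse index of $w(x,\cdot)$. The set $\Sigma$ is a smooth curve. At a fold $p$ the function $x|_\Sigma$ has a nondegenerate extremum, and two sheets with $\iota=\iota(p)\pm\frac12$ meet.

Along $\Sigma$ we have $\mathrm dw=\partial_xw\,\mathrm dx$, and $\partial_xw\ne0$ at folds by (F$_1$). Hence $w|_\Sigma$ is a Morse function whose critical points are the chords and the folds. By the Schur complement formula, the Morse index of a chord is
\begin{equation}\label{index}
\ind a=\begin{cases}\iota(a)+1&\text{if $w|_\Sigma$ has a local maximum at $a$,}\\ \iota(a)&\text{if $w|_\Sigma$ has a local minimum at $a$.}\end{cases}
\end{equation}
For $p\in\Sigma$, the symbols $W^{u}(p)$ and $W^s(p)$ refer to $X_0$, so these sets lie in the fiber of $p$. For regular $p$, we write $\widehat W^{u}(p)$ and $\widehat W^s(p)$ for their unions over a neighborhood of $p$ in $\Sigma$. For a chord $a$, the manifolds $W^u_\eps(a)$ and $W^s_\eps(a)$ refer to $X_\eps$.

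\paragraph{\bf Local coordinates.} We use one result from invariant manifold theory \cite{Fen79,HPS77}, in the form employed in \cite{Den90,Sch08}. Fix $p\in\Sigma$ and regard $\eps$ as an additional center variable. Near $p$, the center-stable and center-unstable manifolds and their strong foliations exist and have any prescribed finite smoothness. Straightening them gives coordinates $(u,v,z)$, of class $\rmC^3$ jointly in $(q,\eps)$ and centered at $p$ for $\eps=0$, in which \eqref{sys} reads
\begin{equation}\label{nf}
\dot u=Au,\qquad \dot v=Bv,\qquad \dot z=Z(z,\eps)+G[u,v].
\end{equation}
Here $u,v,z$ are the unstable, stable and center variables. The matrices $A,B$ and the bilinear map $G$ are $\rmC^2$ functions of $(u,v,z,\eps)$, and $Z$ is $\rmC^2$.

On the center manifold $\{u=v=0\}$ we take $\xi=\pm(x-x(p))$ as a coordinate. For $\eps=0$ this identity holds on all of $\{u=0\}\cup\{v=0\}$, since the first integral $x$ is constant on strong leaves. The \emph{reduced equation} $\dot z=Z(z,\eps)$ has one of two forms.

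If $p$ is regular, then $z=\xi$ and $\dot\xi=\eps\omega$, with $\omega=\mp\partial_xw$. For $\eps=0$, the set $\{v=0\}$ is the local part of $\widehat W^u(p)$. If $p=a$ is a chord, then $\omega$ has a simple zero at $\xi=0$, and
\begin{equation}\label{wua}
W^u_{\eps,\loc}(a)=\begin{cases}\{v=0\}&\text{if }\ind a=\iota(a)+1,\\ \{v=0,\ \xi=0\}&\text{if }\ind a=\iota(a).\end{cases}
\end{equation}

If $p$ is a fold, then $z=(\eta,\xi)$. We choose the sign of $\xi$ so that $\xi\le0$ on $\Sigma$. We choose $\eta$ so that $\partial_\eta$ is, at $p$, a given vector $\zeta\in\ker\rmD_y^2w$ with $\rmD^3_yw[\zeta,\zeta,\zeta]>0$. Then
\begin{equation}\label{fold}
\dot\eta=f(\eta,\xi,\eps),\quad\dot\xi=\eps\omega(\eta,\xi,\eps),\qquad\text{with }\ f=f_\eta=0,\ \ f_{\eta\eta}<0,\ \ f_\xi<0\ \text{ at }0.
\end{equation}
For $\eps=0$ the curve $\Sigma$ is a graph $\xi=\varphi_*(\eta)=-c\eta^2+o(\eta^2)$. The sheet $\eta>0$ attracts the reduced flow and has $\iota=\iota(p)-\frac12$, while the sheet $\eta<0$ repels it. Moreover $W^u_\loc(p)=\{v=0,\ \xi=0,\ \eta\le0\}$.

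In both cases $\rmD_zZ(0)$ is nilpotent. We can therefore choose $\theta>0$, Euclidean norms, and then an arbitrarily small $\delta<1$, such that for $|u|,|v|,|z|\le3\delta$ and small $\eps$
\begin{equation}\label{box}
\langle AU,U\rangle\ge10\theta|U|^2,\quad\langle BV,V\rangle\le-10\theta|V|^2,\quad\|\rmD_zZ\|\le\theta,\quad C_0\delta\le\theta .
\end{equation}
Here $C_0$ bounds $\|\rmD A\|$, $\|\rmD B\|$ and $\|G\|+\|\rmD G\|$. We also require that $\partial_xw$ does not vanish on this set if $p$ is not a chord, and that $f_\xi,f_{\eta\eta}<0$ there if $p$ is a fold.

We call $\calB=\{|u|,|v|,|z|<\delta\}$ a \emph{box} at $p$, and write $\frac12\calB$ for the same set with $\delta/2$. We extend \eqref{nf} to all $z$, keeping \eqref{box}, by composing the coefficients with a smooth $1$-Lipschitz map of $z$ which takes values in $\{|z|\le3\delta\}$ and is the identity for $|z|\le2\delta$.

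Every statement below has a \emph{mirror image}, obtained by reversing time. This exchanges $u$ with $v$ and, at a fold, $\eta$ with $-\eta$.

\section{A priori estimates}\label{s:est}

We begin with a bound which only uses (F$_0$).

\begin{lemma}\label{l:K}
For $\eps\geq0$, every bounded complete orbit of $X_\eps$ lies in $K:=(-R,R)\times B_R\times B_R$. In particular $\Sigma\subset K$, and $\Sigma$ meets each level set of $w$ in a finite set.
\end{lemma}

\begin{proof}
If $|x|\ge R$ at some time, then $x$ is constant and $e_1$ moves with the constant velocity $-\nabla\ell$. If $|e_i|\ge R$ at some time, then one of the two half-lines through $e_i$ parallel to $\nabla\ell$ misses $B_R$, and $e_i$ runs along it forward or backward in time. In either case the orbit is unbounded. The points of $\Sigma$ are constant orbits of $X_0$. Thus the level sets of the Morse function $w|_\Sigma$ are compact and discrete.
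\end{proof}

Fix distinct chords $a,b$, and let $\calM_\eps(a,b)$ be the set of orbits of $X_\eps$ from $a$ to $b$. Along them we have the energy identity
\[
\tfrac{\mathrm d}{\mathrm dt}w(q(t))=-\eps|\partial_xw|^2-|\nabla_yw|^2 .
\]
We parameterize each orbit by the dissipated energy. It becomes a continuous curve $\sfq:[0,S]\to\calQ$, with $S=w(a)-w(b)$, such that
\begin{equation}\label{param}
w(\sfq(s))=w(a)-s,\qquad \sfq'=\frac{X_\eps(\sfq)}{\eps|\partial_xw|^2+|\nabla_yw|^2}\quad\text{in }(0,S).
\end{equation}

\begin{proposition}\label{p:equi}
The curves in $\bigcup_{0<\eps\le1}\calM_\eps(a,b)$ are uniformly bounded and equicontinuous.
\end{proposition}

\begin{proof}
Boundedness follows from Lemma \ref{l:K}. If equicontinuity fails, there are curves $\sfq_j$ and intervals $I_j$ shrinking to a point such that $\sfq_j(I_j)$ has diameter at least some $\rho>0$. A subsequence of these sets converges, in the Hausdorff distance, to a continuum of diameter at least $\rho$ inside a level set of $w$. By Lemma \ref{l:K} this continuum contains a point $q\notin\Sigma$.

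Choose $r<\rho/4$ with $|\nabla_yw|\ge c$ on $B_{2r}(q)$. By \eqref{param}, $|\sfq_j'|\le C$ in this ball. For large $j$, the set $\sfq_j(I_j)$ meets both $B_r(q)$ and the complement of $B_{2r}(q)$. Hence $|I_j|\ge r/C$, a contradiction.
\end{proof}

The next estimate describes long passages through a box. It is a version of Deng's lemma \cite{Den90,Sch08}, and we include a proof.

\begin{lemma}\label{l:pass}
Consider a system \eqref{nf} satisfying \eqref{box}, extended to all $z$. Let $D$ be a $\rmC^1$ graph $(v,z)=(\phi^v(u),\phi^z(u))$ over $\{|u|\le\rho\}$, with $|\phi^v|<\delta$ and $\|\rmD\phi^v\|+\|\rmD\phi^z\|\le L$. Let $\bar z$ solve the reduced equation with $\bar z(0)=\phi^z(0)$.

There are $T_0$ and $C$, depending on $D$ only through $\rho$ and $L$, with the following property. For $T\ge T_0$ and $|u_1|<\delta$, exactly one solution starts on $D$, satisfies $|u|<\delta$ on $[0,T]$, and has $u(T)=u_1$. Its endpoint has the form $(u_1,0,\bar z(T))+\mathcal R(u_1,T)$, and
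\begin{equation}\label{rem}
\max_{[0,T]}|z-\bar z|+|\mathcal R|+\|\rmD_{u_1}\mathcal R\|+|\partial_T\mathcal R|\le Ce^{-5\theta T}.
\end{equation}
\end{lemma}

\begin{proof}
Call a solution admissible if it starts on $D$ and has $|u|<\delta$ on $[0,T]$. By \eqref{box}, $|u|$ is then nondecreasing, and
\begin{equation}\label{uv}
|u(t)|\le\delta e^{-10\theta(T-t)},\qquad|v(t)|\le\delta e^{-10\theta t}.
\end{equation}
Let $(U,V,W)\ne0$ be either the difference of two admissible solutions, or a solution of the linearization along one of them which is initially tangent to $D$. In the first case it solves the linearized system averaged over segments, on which \eqref{uv} still holds. With $Y:=|V|+|W|$, and with $|u|,|v|$ standing for their bounds in \eqref{uv}, we get in both cases
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}|U|&\ge10\theta|U|-C_0|u|(|U|+Y),\\
\tfrac{\mathrm d}{\mathrm dt}|V|&\le-10\theta|V|+C_0|v|(|U|+Y),\\
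\tfrac{\mathrm d}{\mathrm dt}|W|&\le\theta|W|+C_0|u||V|+C_0|v|(|U|+Y).
\end{align*}
The slope $\kappa:=Y/|U|$ therefore satisfies $\kappa(0)\le L$ and
\[
\dot\kappa\le-7\theta\kappa+2\theta e^{-10\theta t}+\theta e^{-10\theta(T-t)}\kappa(1+\kappa).
\]
As long as $e^{-10\theta(T-t)}(1+\kappa)\le2$, the norm $|U|$ increases and
\begin{equation}\label{slope}
\kappa(t)\le(L+1)e^{-5\theta t}.
\end{equation}
In turn, \eqref{slope} gives $e^{-10\theta(T-t)}(1+\kappa)\le1+(L+1)e^{-5\theta T}$, which is less than $2$ for $T\geq T_0$. So \eqref{slope} holds on all of $[0,T]$.

We may assume $\delta e^{-10\theta T_0}<\rho$. Then the admissible values of $u(0)$ form an open set containing $0$, on which $u(0)\mapsto u(T)$ is an injective local diffeomorphism. Its image is closed in $\{|u_1|<\delta\}$, because $|u|$ is nondecreasing along admissible solutions. Hence it is the whole ball. The map $\mathcal R$ is $\rmC^1$ by the implicit function theorem.

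The admissible solution with $u\equiv0$ has $z=\bar z$. Comparing with it and using \eqref{uv} and \eqref{slope}, we bound the first two terms in \eqref{rem}. The third is bounded by \eqref{slope} at $t=T$. Finally, differentiation along a solution gives
\[
\partial_T\mathcal R=\big(0,\ Bv,\ Z(z,\eps)-Z(\bar z,\eps)+G[u,v]\big)-\rmD_{u_1}\mathcal R\,Au
\]
at the endpoint, which bounds the last term.
\end{proof}

\section{Limit passage with vanishing rate}\label{s:lim}

\begin{definition}
A \emph{jump} is the closure of a nonconstant orbit of $X_0$ joining two points of $\Sigma$. An \emph{arc} is a nonconstant path in $\Sigma$ along which $w$ strictly decreases. A \emph{gradient staircase} from $a$ to $b$ is a finite concatenation $\Gamma:[0,S]\to\calQ$ of jumps and arcs leading from $a$ to $b$, parameterized so that $w(\Gamma(s))=w(a)-s$. We denote the set of these staircases by $\calS(a,b)$.
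\end{definition}

We always merge adjacent arcs. The interior of an arc contains no fold and no chord, as these are extrema of $w|_\Sigma$. So $\iota$ has a constant value $\iota(h)$ on the interior of an arc $h$, and there $x$ moves in the direction of $-\partial_xw$. The definition allows consecutive jumps and visits to other chords. Proposition \ref{p:class} shows that neither occurs for adjacent indices, so conventions on these points do not affect \eqref{bij}.

\begin{theorem}\label{th:comp}
If $\eps_j\downarrow0$ and $\sfq_j\in\calM_{\eps_j}(a,b)$, then a subsequence converges uniformly to some $\Gamma\in\calS(a,b)$.
\end{theorem}

\begin{proof}
\underline{Step 1: the limit curve.} By Proposition \ref{p:equi}, a subsequence converges uniformly to a curve $\Gamma$ from $a$ to $b$ with $w(\Gamma(s))=w(a)-s$. In particular $\Gamma$ is injective. On the open set $J:=\{s:\Gamma(s)\notin\Sigma\}$ we can pass to the limit in \eqref{param}, obtaining $\Gamma'=X_0(\Gamma)/|\nabla_yw|^2$. So each component of $J$ parameterizes a jump.

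\underline{Step 2: there are finitely many jumps.} Suppose that components of $J$ accumulate at $s_*$. Then every neighborhood of $\Gamma(s_*)$ contains whole jumps. Near a regular point each fiber meets $\Sigma$ only once, so $\Gamma(s_*)$ is a fold. There are finitely many folds, hence finitely many such $s_*$.

We thus find two consecutive components of $J$, on the same side of $s_*$ and so close to it that $\Gamma$ stays in a box at $\Gamma(s_*)$ on and between them. A jump inside this box lies in the center manifold and leads from the sheet $\eta<0$ to the sheet $\eta>0$. Between the two jumps, $\Gamma$ must therefore travel in $\Sigma$ from $\eta>0$ to $\eta<0$. It then passes through $\Gamma(s_*)$ at a parameter other than $s_*$, which contradicts injectivity.
\end{proof}

\paragraph{\bf Rigid staircases.} We now list the jumps which can occur between chords of adjacent index.

\begin{proposition}\label{p:class}
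If $\calS(a,b)\ne\emptyset$, then $\ind a>\ind b$. Suppose that $\ind a=k+1$ and $\ind b=k$. Then $\calS(a,b)$ is finite. Each $\Gamma\in\calS(a,b)$ contains at least one arc, has $\iota=k$ on all of its arcs, has no consecutive jumps, and meets no chord other than $a$ and $b$. Each of its jumps, from $p$ to $p'$ say, is of one of the following types.
\begin{description}
\item[Slide] $\iota(p)=\iota(p')=k$, and $\widehat W^u(p)$ is transverse to $\widehat W^s(p')$ along the jump.
\item[Departure] $\iota(p')=k$. Either $p=a$ and $\iota(p)=k+1$, or $p$ is a fold and $\iota(p)=k+\frac12$. The jump does not lie in $\partial W^u(p)$, and along it $W^u(p)$ and $W^s(p')$ are transverse in the fiber.
\item[Arrival] This is the mirror image of a departure. Thus $\iota(p)=k$, and either $p'=b$ and $\iota(p')=k-1$, or $p'$ is a fold and $\iota(p')=k-\frac12$.
\item[Reflection] $p$ and $p'$ are folds, with $\iota(p)=k+\frac12$ and $\iota(p')=k-\frac12$. One of the components $e_1,e_2$ rests at a birth-death point. The other runs along a flow line of drop $1$ between nondegenerate critical points.
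\end{description}
\end{proposition}

\begin{proof}
\underline{Step 1: single jumps.} In a jump, $e_1$ is constant or a flow line, and $e_2$ is constant or a reversed flow line. The difference $\iota(p)-\iota(p')$ is the sum of the drops of these flow lines. By (T$_2$), drops are nonnegative over $\R\setminus\calX$.

Over $\calX$ we use (T$_1$) and the fact that a transverse intersection containing a flow line has dimension at least one. This shows that the drop is at least $1$ if both ends are nondegenerate. If one end is degenerate, the drop is at least $\frac12$, and it is at least $\frac32$ when the flow line lies in the boundary of the unstable or stable set of that end.

\underline{Step 2: monotonicity of $\iota$.} Call a maximal chain of consecutive jumps of $\Gamma$ a \emph{cascade}. A cascade lies in one fiber, so by (F$_1$) there is at least one arc. Let a cascade from $p$ to $p'$ connect the arcs $h$ and $h'$, and let $\nu\in\{0,1,2\}$ be the number of folds among $p,p'$. Put $d:=\iota(p)-\iota(p')\geq0$. We have $d\in\frac\nu2+\mathbb Z$, and $d>0$ if $\nu>0$. Hence $d\ge\frac\nu2$, and
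\begin{equation}\label{mono}
\iota(h)-\iota(h')\ge d-\tfrac\nu2\ge0 .
\end{equation}

If $\Gamma$ starts with an arc, then $w|_\Sigma$ has a local maximum at $a$, and this arc has $\iota=\ind a-1$ by \eqref{index}. If $\Gamma$ starts with a cascade of $r\ge1$ jumps, then its fiber contains no fold, and the first arc has $\iota\le\iota(a)-r\le\ind a-1$. Equality forces a single departure from $a$. By the mirror argument, the last arc has $\iota\ge\ind b$, with equality only if it ends at $b$ or is followed by a single arrival at $b$. Together with \eqref{mono} this gives $\ind a>\ind b$. For adjacent indices, all of these inequalities are equalities.

\underline{Step 3: equality in \eqref{mono}.} Let $\nu=0$, so that $d=0$. The fiber then lies over $\R\setminus\calX$, and the cascade only uses its unique handle slide, from $e$ to $e'$ say. Each of $e_1,e_2$ can run along it at most once. If both did, the cascade would end at $(e',e)$, where $w<0$. So there is a single jump, in which one component rests at a nondegenerate critical point. The transversality follows from (T$_2$), and we have a slide.

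Let $\nu=1$, so that $d=\frac12$. By Step 1 the cascade uses exactly one flow line, of drop $\frac12$. The other component rests at a nondegenerate point. By (T$_1$) this is a departure or an arrival.

Let $\nu=2$, so that $d=1$, and let $e$ be the birth-death point of the fiber. Suppose that $e_1=e$ at $p$; the case $e_2=e$ is symmetric. Throughout the cascade we have $F_x(e_2)<F_x(e_1)\le F_x(e)$, so $e_2$ never equals $e$. As $p'$ is a fold, $e_1=e$ at $p'$ as well, and thus $e_1$ is constant. The flow lines used by $e_2$ have nondegenerate ends, so there is only one, of drop $1$. This is a reflection.

None of these three cases occurs in the fiber of a chord. Hence $\Gamma$ meets no further chord.

\underline{Step 4: finiteness.} A staircase uses each jump at most once, and at most two arcs join two given points. So it suffices to show that for $x\in\calX$ there are finitely many flow lines of drop at most $1$. Each of them is isolated by (T$_1$). An infinite sequence would therefore have a subsequence converging to a broken flow line. By Step 1 this consists of two flow lines of drop $\frac12$, which meet at the birth-death point and lie in neither of its strong manifolds.

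Put the gradient flow of $F_x$ in the form \eqref{nf} near that point, with $z=\eta$. The members of the sequence pass through the box from $\eta\ge c$ to $\eta\le-c$, in times $T\to\infty$. But reduced solutions cannot cross the equilibrium $\eta=0$. This contradicts \eqref{rem}, applied to the flat graphs through the initial points.
\end{proof}

\section{Recovery of the trajectories}\label{s:rec}

Let $\ind a=k+1$ and $\ind b=k$, and fix $\Gamma\in\calS(a,b)$. In the next two statements $\eps_j\downarrow0$ is an arbitrary sequence.

Let $q$ be an interior point of an arc of $\Gamma$. Consider $\rmC^1$ embeddings $D_j$ of a closed $k$-ball into the fiber of $q$, converging in $\rmC^1$ to an embedding $D_0$. We call them \emph{entrance discs} at $q$ if $D_0$ lies in a small neighborhood of $q$ and meets $W^s_\loc(q)$ in exactly one point, which is interior to $D_0$, and does so transversally in the fiber. The neighborhood is fixed once a box containing $q$ has been chosen. \emph{Exit discs} are the mirror notion: they have dimension $n-k$ and are transverse to $W^u_\loc(q)$.

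We first describe the manifold swept out by entrance discs. Let $\calB$ be a box at a point $p$ which is not a chord, with $\dim u=k$ and $\omega>0$. Let $q$ and $m$ lie in $\frac12\calB$, with $v(m)=0$ for $\eps=0$. We assume that
\begin{equation}\label{posit}
\xi(q)<\xi(m)\ \text{ if $p$ is regular,}\qquad \eta(q)>0\ge\eta(m)\ \text{ and }\ \xi(m)=0\ \text{ if $p$ is a fold.}
\end{equation}
Let $P_0(u,z)$ be the point whose coordinates for $\eps=0$ are $(u,0,z)$. At a fold, put $\varphi_0(\eta):=\varphi_*(\max\{\eta,0\})$.

\begin{lemma}\label{l:sweep}
Let $D_j$ be entrance discs at $q$, and let $\calU_j$ be the set of points reached from $D_j$ by the flow of $X_{\eps_j}$ without leaving $\calB$. In a neighborhood of $m$ and for large $j$,
\[
\calU_j=\{P_j(u,z):z\in\Lambda_j\},\qquad\text{where }\ \|P_j-P_0\|_{\rmC^1}\le C\eps_j .
\]
If $p$ is regular, then $\Lambda_j=\R$. If $p$ is a fold, then $\Lambda_j$ is a graph $\xi=\varphi_j(\eta)$, and $\varphi_j\to\varphi_0$ uniformly. The convergence is in $\rmC^1$ if $\eta(m)<0$. If $\eta(m)=0$, then for every $M>1$ there is $r>0$ such that, for large $j$,
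\begin{equation}\label{key}
M\eps_j\le-\varphi_j'(\eta)\le1/M\qquad\text{for }|\eta|\le r.
\end{equation}
The neighborhood of $m$ and the constants $C$ and $r$ do not depend on the discs.
\end{lemma}

\begin{proof}
We write $\eps=\eps_j$. For $\eps=0$, the set $\{u=0\}$ meets the fiber of $q$ transversally, and near $q$ the intersection is $W^s_\loc(q)$. So the part of $D_j$ near $\{u=0\}$ is a graph as in Lemma \ref{l:pass}, with $\rho$ and $L$ independent of $j$. The rest of $D_j$ leaves $\calB$ in bounded time. As $|\dot x|\le C\eps$, it takes time at least $c/\eps$ to come near $m$. Thus Lemma \ref{l:pass} describes all the relevant orbits, and it remains to follow the reduced solution $\bar z$. If $p$ is regular, then $\bar z$ increases at a rate of at least $c\eps$.

\underline{Step 1: the reduced orbit at a fold.} The limit of this orbit is classical, see \cite{KrS01}; we argue directly in order to obtain \eqref{key}. Along $\bar z$ we have
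\begin{equation}\label{fdot}
\dot f=f_\eta f+\eps\omega f_\xi\le f_\eta f-c\eps .
\end{equation}
The solution first approaches $z(q)$, where $f_\eta<0$, and stays nearby for a time of order $1/\eps$. By \eqref{fdot}, $f$ becomes negative within time $O(|\log\eps|)$ and then remains negative. From then on the orbit is a graph $\xi=\varphi_j(\eta)$, traversed with decreasing $\eta$, and $\varphi_j'=\eps\omega/f<0$. We let this graph begin at a point which tends to $z(q)$.

Since $f<0$, we have $\varphi_j\ge\varphi_*-C\eps$, and by monotonicity $\varphi_j\ge\varphi_0-C\eps$. Now fix $\rho_1>0$. Wherever $\varphi_j\ge\varphi_0+\rho_1$ we have $f\le-c\rho_1$, and so $|\varphi_j'|\le C\eps/\rho_1$. As $\varphi_0$ does not decrease when $\eta$ decreases, it follows that $\varphi_j\le\varphi_0+\rho_1+C\eps/\rho_1$. Hence $\varphi_j\to\varphi_0$ uniformly. The orbit must leave the box because $\dot\xi\ge c\eps$, and it does so near the negative $\eta$-axis. On compact subsets of $\{\eta<0\}$ we have $f\le-c$, and so $\varphi_j'\to0$ there.

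\underline{Step 2: proof of \eqref{key}.} Fix $M_1>1$. On the part of the orbit with $|\eta|\le2r$, we have $|f|+|f_\eta|\le Cr$ for large $j$. If $r$ is small in terms of $M_1$, then \eqref{fdot} gives $\dot f\le-c\eps/2$ whenever $-M_1\eps\le f\le0$. So the orbit leaves this range of $f$ in bounded time, during which $\eta$ changes by $O(\eps)$, and does not return to it. Therefore $M_1\eps\le-f\le Cr$ for $|\eta|\le r$, which gives
\[
c\eps/r\le-\varphi_j'\le C/M_1 .
\]
Choosing first $M_1$ large and then $r$ small, we obtain \eqref{key}.

\underline{Step 3: conclusion.} In both cases $\bar z$ stays in a compact subset of $\{|z|<\delta\}$ until it has passed $z(m)$, and it does not come back before reaching $|z|=2\delta$. Near $z(m)$, time is a function $T_j$ of $\xi$ in the regular case and of $\eta$ at a fold. It satisfies $T_j\ge c/\eps$ and $|T_j'|\le C/\eps$. Let $P_j(u,z)$ be the point whose coordinates for $\eps_j$ are $(u,0,z)+\mathcal R(u,T_j)$. By \eqref{rem} the remainder is $O(\eps^{-1}e^{-c/\eps})=o(\eps)$ in $\rmC^1$. The coordinates themselves differ by $O(\eps)$ in $\rmC^1$ from those for $\eps=0$.
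\end{proof}

\paragraph{\bf Matching across a jump.} Consider a jump of $\Gamma$ from $p$ to $p'$, and boxes $\calB,\calB'$ at these points. Choose $q$ inside the preceding arc, $m$ and $m'=\Phi_0^\tau(m)$ inside the jump, and $q'$ inside the following arc. We do this so that $\Gamma$ stays in $\frac12\calB$ from $q$ to $m$, and in $\frac12\calB'$ from $m'$ to $q'$. By Proposition \ref{p:class}, Lemma \ref{l:sweep} applies at $p$ unless $p=a$, and its mirror image applies at $p'$ unless $p'=b$.

Let $O$ be an open neighborhood of $m$ in the hypersurface $\Pi:=\{w=w(m)\}$. A \emph{bridge} from an entrance disc $D$ at $q$ to an exit disc $E$ at $q'$ is an orbit segment $\gamma:[-T,T']\to\calQ$ of $X_\eps$ with
\[
\gamma(-T)\in D,\quad\gamma([-T,0])\subset\calB,\quad\gamma(0)\in O,\quad\gamma([\tau,T'])\subset\calB',\quad\gamma(T')\in E .
\]
It is \emph{transverse} if the manifolds swept out by $D$ and $E$ are transverse along it. If $p=a$, there is no entrance disc, and we replace the first two conditions by $\gamma(0)\in W^u_{\eps,\loc}(a)$. We proceed in the same way if $p'=b$.

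\begin{proposition}\label{p:bridge}
Let $O$ be sufficiently small. For any entrance discs $D_j$ and exit discs $E_j$, and for all large $j$, there is exactly one bridge of $X_{\eps_j}$ from $D_j$ to $E_j$. It is transverse.
\end{proposition}

\begin{proof}
Let $\calU_j$ be as in Lemma \ref{l:sweep}, or as in \eqref{wua} if $p=a$. Let $\calV_j$ be the corresponding set at $p'$, pulled back by $\Phi^\tau_{\eps_j}$. The coordinate $x$ is strictly monotone along orbits in a box at a point which is not a chord. So bridges correspond bijectively to points of $\calU_j\cap\calV_j\cap O$. The manifolds $\calU_j\cap\Pi$ and $\calV_j\cap\Pi$ have the complementary dimensions $k$ and $n-k$ in $\Pi$.

\underline{Step 1: slides, departures and arrivals.} By Lemma \ref{l:sweep} and \eqref{wua}, the pair $(\calU_j,\calV_j)$ converges in $\rmC^1$ near $m$. In the three cases the limit is
\[
\big(\widehat W^u(p),\widehat W^s(p')\big),\qquad\big(W^u(p),\widehat W^s(p')\big),\qquad\big(\widehat W^u(p),W^s(p')\big).
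\]
Each pair is transverse in $\calQ$, by Proposition \ref{p:class} and because $\widehat W^{u}$ and $\widehat W^s$ are transverse to the fiber. Both members contain the jump, which is transverse to $\Pi$. The implicit function theorem gives the assertion.

\underline{Step 2: the scattering map of a reflection.} Both folds come from the same birth-death point. We may thus use the same vector $\zeta$ and the same sign of $\xi$ in both boxes. We mark the coordinates at $p'$ by a prime. As $\Gamma$ arrives at $p$ and leaves $p'$ along $\Sigma$, we have $\omega>0$ at $p$ and $\omega<0$ at $p'$. The mirror image of Lemma \ref{l:sweep} gives
\[
\calV_j=\{\widetilde P_j(v',z'):\ \xi'=\psi_j(\eta')\},\qquad\|\widetilde P_j-\widetilde P_0\|_{\rmC^1}\le C\eps_j,
\]
where $\widetilde P_0$ parameterizes $\Phi_0^{-\tau}(\{u'=0\})$. The functions $\psi_j$ are increasing. They converge uniformly to a function $\psi_0$ which is negative for $\eta'<0$ and vanishes for $\eta'\ge0$. The jump converges exponentially at both ends, so $z(m)=0$ and $z'(m')=0$.

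We drop the constraints on $z$ and $z'$ for the moment, and consider the $n+2$ equations
\begin{equation}\label{match}
P_j(u,z)=\widetilde P_j(v',z'),\qquad w(P_j(u,z))=w(m)
\end{equation}
for the $n+2$ unknowns $(u,v',z')$, with parameter $z$. The limit equations, with $P_0$ and $\widetilde P_0$, have the solution $m$ for $z=0$. We claim that it is nondegenerate.

Indeed, the linearization of $X_0$ along the jump, restricted to the fiber, splits into the two components. In the resting component the bounded solutions are the constant multiples of $\zeta$. In the moving component they are the multiples of the velocity, by (T$_1$) and because the drop is $1$. Now take a solution of the linearized limit equations \eqref{match} in which $z$ is not varied. It gives a vector at $m$ tangent to the strong unstable manifold of $p$. This vector is tangent to the fiber, and it decays under the linearized flow as $t\to-\infty$. It is also tangent to the image of $\widetilde P_0$, with vanishing $\xi'$-component, so by \eqref{nf} and \eqref{fold} it stays bounded as $t\to+\infty$. Hence it is a multiple of $X_0(m)$. As it is tangent to $\Pi$, it vanishes, and the claim follows.

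The maps $P_0,\widetilde P_0$ are $\rmC^2$. By the implicit function theorem, \eqref{match} has a locally unique solution for $z$ near $0$, and its component $z'=\sigma_j(z)=(\sigma_j^\eta,\sigma_j^\xi)$ satisfies
\begin{equation}\label{scat}
\|\sigma_j-\sigma_0\|_{\rmC^1}\le C\eps_j,\qquad\sigma_0(0)=0,\qquad\sigma_0^\xi(\eta,\xi)=\xi,\qquad\partial_\eta\sigma_0^\eta(0)=1 .
\end{equation}
The third relation holds because $X_0$ preserves $x$. For the fourth, note that the constant solution $\zeta$ of the linearized flow is bounded in both time directions. It is therefore tangent at $m$ to the images of $P_0$ and $\widetilde P_0$, and it is also tangent to $\Pi$. Its $z$-component solves $\dot W=\rmD_zZ(0)W$ and tends to $(1,0)$ as $t\to-\infty$, so it equals $(1,0)$. The same holds for its $z'$-component.

\underline{Step 3: a scalar equation.} The points of $\calU_j\cap\calV_j\cap\Pi$ near $m$ correspond to the zeros of
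\[
H_j(\eta):=\sigma_j^\xi(\eta,\varphi_j(\eta))-\psi_j\big(\sigma_j^\eta(\eta,\varphi_j(\eta))\big),
\]
and simple zeros give transverse intersections. We use \eqref{key}, with $M$ large compared with $\|\sigma_0\|_{\rmC^1}$ and with the constant in \eqref{scat}. For $|\eta|\le r$, with $r$ small and $j$ large, we obtain
\[
\tfrac{\mathrm d}{\mathrm d\eta}\sigma_j^\eta(\eta,\varphi_j(\eta))\ge\tfrac12,\qquad
\tfrac{\mathrm d}{\mathrm d\eta}\sigma_j^\xi(\eta,\varphi_j(\eta))\le C\eps_j-\tfrac12M\eps_j<0 .
\]
Since $\psi_j$ is increasing, $H_j'<0$ on $[-r,r]$. Moreover $H_j$ converges uniformly to a function of the form $\varphi_0(\eta)-\psi_0(\eta+o(\eta))$. This limit is positive for $\eta<0$ and negative for $\eta>0$. Hence $H_j$ has exactly one zero, which is simple and tends to $0$.
\end{proof}

We can now prove the \textbf{main result} of the paper.

\begin{theorem}[Trajectories and staircases]\label{th:main}
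Assume \textup{(F$_0$)}, \textup{(F$_1$)}, \textup{(T$_1$)} and \textup{(T$_2$)}. There is $\eps_0>0$ such that the following holds for $0<\eps<\eps_0$ and all distinct chords $a,b$.
\begin{enumerate}
\item[(a)] If $\ind a\le\ind b$, then $\calM_\eps(a,b)=\emptyset$.
\item[(b)] If $\ind a=\ind b+1$, there is a bijection
\[
\calS(a,b)\to\calM_\eps(a,b),\qquad\Gamma\mapsto\sfq^\Gamma_\eps,
\]
such that $\sfq_\eps^\Gamma\to\Gamma$ uniformly as $\eps\downarrow0$. Moreover, $W^u_\eps(a)$ and $W^s_\eps(b)$ are transverse.
\end{enumerate}
\end{theorem}

\begin{proof}
There are finitely many chords, so we may fix $a$ and $b$. Part (a) follows from Theorem \ref{th:comp} and Proposition \ref{p:class}.

For (b), fix $\Gamma\in\calS(a,b)$. A staircase is determined by its image, and it meets each level between $w(b)$ and $w(a)$ once. As $\calS(a,b)$ is finite, the image of $\Gamma$ has a closed neighborhood $\calN$ which contains no other staircase from $a$ to $b$. We choose all boxes, and all tubes $\Phi_\eps^{[0,\tau]}(O)$, inside $\calN$.

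Call an interior point $q$ of an arc of $\Gamma$ \emph{reached} if, for small $\eps$, there are $k$-discs $D_\eps\subset W^u_\eps(a)$ in the fiber of $q$ with the following properties.
\begin{enumerate}
\item[(i)] $D_\eps$ converges in $\rmC^1$ to a neighborhood of $q$ in $W^u_\loc(q)$.
\item[(ii)] The backward orbits of the points of $D_\eps$ lie in $\calN$.
\item[(iii)] If $\eps_j\downarrow0$ and $\sfq_j\in\calM_{\eps_j}(a,b)$ converge to $\Gamma$, then for large $j$ the curve $\sfq_j$ meets $D_{\eps_j}$, at a point which tends to $q$.
\end{enumerate}
These properties persist when the discs are shrunk, so we may use them as entrance discs.

\underline{Step 1: along an arc.} Let $q$ be reached, and let $q'$ be a later interior point of the same arc. We show that $q'$ is reached. By subdividing, we may assume that the piece between them lies in $\frac12\calB$, for a box $\calB$ at an interior point of the arc. Apply Lemma \ref{l:sweep} with $m=q'$, and intersect the swept manifold with the fiber of $q'$. This gives discs satisfying (i) and (ii). The curves in (iii) stay in $\calB$ until they cross that fiber near $q'$, so (iii) holds too.

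\underline{Step 2: across a jump.} Consider a jump with $p'\ne b$, in the notation of Proposition \ref{p:bridge}. Suppose that $q$ is reached, with discs $D_\eps$, or that $p=a$. We show that $q'$ is reached.

Choose coordinates $(\alpha,\beta)\in\R^k\times\R^{n-k}$ on the fiber, centered at $q'$, with $W^u_\loc(q')=\{\beta=0\}$. Fix a small $r>0$ and put $E^\alpha:=\{\alpha\}\times\{|\beta|\le r\}$ for $|\alpha|\le r$. For small $\eps$ and every $\alpha$, there is exactly one bridge from $D_\eps$ to $E^\alpha$, and it is transverse. Otherwise Proposition \ref{p:bridge} would fail for some sequences $\eps_j\downarrow0$ and $\alpha_j\to\alpha$. Let $(\alpha,\beta_\eps(\alpha))$ be the endpoint of this bridge. It spends a time of at least $c/\eps$ in $\calB'$, so $\beta_\eps\to0$ uniformly by \eqref{uv}. By transversality and uniqueness, $\beta_\eps$ is $\rmC^1$.

We claim that $\rmD\beta_\eps\to0$ uniformly. If not, there are unit tangent vectors to the graphs of some $\beta_{\eps_j}$, at convergent base points, whose limit has a nonzero $\beta$-component. Complete them to $(n-k)$-planes which converge to a plane transverse to $\{\beta=0\}$. Small discs in these planes, centered at the base points, are exit discs. The bridges ending at their centers are not transverse, contrary to Proposition \ref{p:bridge}.

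The graphs of $\beta_\eps$ thus satisfy (i) and (ii) at $q'$. For large $j$, a curve as in (iii) contains a bridge from $D_{\eps_j}$ to some $E^{\alpha_j}$ with $\alpha_j\to0$. This gives (iii).

\underline{Step 3: the two ends.} If $\Gamma$ starts with an arc, the points of this arc near $a$ are reached by \eqref{wua}. If it starts with a jump, Step 2 applies with $p=a$. By induction, the interior points of the last arc near its end are reached.

If $\Gamma$ ends with a jump, Proposition \ref{p:bridge} gives a unique bridge from the last disc $D_\eps$ to $b$, and it is transverse. If $\Gamma$ ends with an arc, take $q$ near $b$. By the mirror image of \eqref{wua}, the intersection of $W^s_{\eps,\loc}(b)$ with the fiber of $q$ converges in $\rmC^1$ to $W^s_\loc(q)$. So it meets $D_\eps$ exactly once, transversally.

In both cases we obtain a curve $\sfq^\Gamma_\eps\in\calM_\eps(a,b)$ in $\calN$, along which $W^u_\eps(a)$ and $W^s_\eps(b)$ are transverse. By (iii), any sequence $\sfq_j\in\calM_{\eps_j}(a,b)$ converging to $\Gamma$ coincides with $\sfq^\Gamma_{\eps_j}$ for large $j$.

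\underline{Step 4: the bijection.} By Theorem \ref{th:comp} and the choice of $\calN$, we have $\sfq_\eps^\Gamma\to\Gamma$. As $\calS(a,b)$ is finite, the map $\Gamma\mapsto\sfq_\eps^\Gamma$ is defined and injective for small $\eps$. If it failed to be surjective along some $\eps_j\downarrow0$, then a subsequence of trajectories outside its range would converge to a staircase, by Theorem \ref{th:comp}. This contradicts the last sentence of Step 3.
\end{proof}

\begin{corollary}
On the $\mathbb Z_2$-vector space generated by the chords, put
\[
\partial a:=\sum_{\ind b=\ind a-1}\#\calS(a,b)\,b .
\]
Then $\partial$ is the Morse differential of $w$ for a Morse--Smale metric. In particular $\partial^2=0$, and the homology of $\partial$ is the generating family homology of $F$, with the degree shifted by $N+1$.
\end{corollary}

\begin{proof}
Fix $\eps<\eps_0$. Approximate $\eps^{-1}\mathrm dx^2\oplus g_x\oplus g_x$ by metrics which agree with it outside $K$ and are Morse--Smale on $\{w>0\}$. Lemma \ref{l:K} remains valid for them. Their trajectories between chords of adjacent index subconverge to broken trajectories of $X_\eps$, which are unbroken by (a). By the transversality in (b), the numbers of trajectories eventually agree. For the identification of the Morse homology, see \cite[Sec.\,3.1]{HeR13}.
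\end{proof}

\section{Examples}\label{s:ex}

The first example shows that reflections cannot be removed by a genericity assumption. The second is an explicit caricature of the matching in Proposition \ref{p:bridge}. Neither is used in the proofs.

\subsection{A stable reflection}
Let $N=1$, with the Euclidean metric. For $x\in[-5,1]$ put
\[
F(x,e)=\begin{cases}\lambda+\frac13e^3+xe&\text{for }|e|\le3,\\ \chi(e)+x\,h(e)&\text{for }4\le e\le7.\end{cases}
\]
Here $\chi$ has a nondegenerate minimum at $5$ and a nondegenerate maximum at $6$, while $h=1$ near $5$ and $h=-2$ near $6$. We take $\chi$ so steep that $\chi'+xh'>0$ on $(5,6)$, and $\lambda$ so large that $w>0$ for $|e_1|\le3$ and $4\le e_2\le7$. We then extend $F$ so that (F$_0$) holds. In this region \eqref{sys} reads
\begin{equation}\label{ex}
\dot x=\eps\big(h(e_2)-e_1\big),\qquad\dot e_1=-x-e_1^2,\qquad\dot e_2=\chi'(e_2)+xh'(e_2).
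\end{equation}
The points $a=(-1,1,5)$ and $b=(-4,-2,6)$ are chords, of indices $2$ and $1$. A staircase leaves $a$ along $(x,\sqrt{-x},5)$ and reaches the fold $(0,0,5)$. It jumps to the fold $(0,0,6)$ and returns along $(x,-\sqrt{-x},6)$ to $b$. This reflection persists under small perturbations of $F$ and of the metric, in particular under those which make the data generic.

\subsection{An instantaneous reversal}
Keep the equation $\dot\eta=-x-\eta^2$ from \eqref{ex}, and let $\dot x$ switch from $\eps$ to $-2\eps$ at a time of our choice. In terms of the Airy function, put $\varrho(X):=-\Ai'(-X)/\Ai(-X)$. This function solves $\varrho'=-X-\varrho^2$ and decreases from $+\infty$ to $-\infty$ on $(-\infty,X_1)$, where $-X_1$ is the first zero of $\Ai$. The orbit arriving along the attracting sheet and the orbit leaving along the repelling sheet are
\[
\eta=\eps^{1/3}\varrho\big(\eps^{-2/3}x\big)\qquad\text{and}\qquad\eta=-(2\eps)^{1/3}\varrho\big((2\eps)^{-2/3}x\big).
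\]
They meet exactly once, at $x=X_*\eps^{2/3}$, where $\varrho(X_*)+2^{1/3}\varrho(2^{-2/3}X_*)=0$. Since $\varrho(0)>0$, we have $X_*>0$. In this model the unique reflected solution therefore turns around slightly beyond the cusp, where neither sheet exists.

\begin{thebibliography}{HaW73}

\bibitem[AgR17]{AgR17} V.~Agostiniani and R.~Rossi. Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case. \emph{J. Differential Equations}, 263, 7815--7855, 2017.

\bibitem[Cer70]{Cer70} J.~Cerf. La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie. \emph{Publ. Math. IH\'ES}, 39, 5--173, 1970.

\bibitem[Den90]{Den90} B.~Deng. Homoclinic bifurcations with nonhyperbolic equilibria. \emph{SIAM J. Math. Anal.}, 21, 693--720, 1990.

\bibitem[DLS08]{DLS08} A.~Delshams, R.~de la Llave, and T.~M.~Seara. Geometric properties of the scattering map of a normally hyperbolic invariant manifold. \emph{Adv. Math.}, 217, 1096--1153, 2008.

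\bibitem[EfM06]{EfM06} M.~Efendiev and A.~Mielke. On the rate-independent limit of systems with dry friction and small viscosity. \emph{J. Convex Anal.}, 13, 151--167, 2006.

\bibitem[Fal]{Fal} C.~Falcon. Doctoral thesis on generating family homologies and the adiabatic limit. Universit\'e Paris-Saclay.

\bibitem[Fen79]{Fen79} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations}, 31, 53--98, 1979.

\bibitem[FuR11]{FuR11} D.~Fuchs and D.~Rutherford. Generating families and Legendrian contact homology in the standard contact space. \emph{J. Topol.}, 4, 190--226, 2011.

\bibitem[HaW73]{HaW73} A.~Hatcher and J.~Wagoner. \emph{Pseudo-isotopies of compact manifolds}. Ast\'erisque 6, 1973.

\bibitem[HeR13]{HeR13} M.~B.~Henry and D.~Rutherford. A combinatorial DGA for Legendrian knots from generating families. \emph{Commun. Contemp. Math.}, 15, 2013. arXiv:1106.3357.

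\bibitem[HPS77]{HPS77} M.~W.~Hirsch, C.~C.~Pugh, and M.~Shub. \emph{Invariant manifolds}. Lecture Notes in Mathematics 583. Springer, 1977.

\bibitem[JoK94]{JoK94} C.~K.~R.~T.~Jones and N.~Kopell. Tracking invariant manifolds with differential forms in singularly perturbed systems. \emph{J. Differential Equations}, 108, 64--88, 1994.

\bibitem[KrS01]{KrS01} M.~Krupa and P.~Szmolyan. Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions. \emph{SIAM J. Math. Anal.}, 33, 286--314, 2001.

\bibitem[Sch08]{Sch08} S.~Schecter. Exchange lemmas 1: Deng's lemma. \emph{J. Differential Equations}, 245, 392--410, 2008.

\bibitem[ScX14]{ScX14} S.~Schecter and G.~Xu. Morse theory for Lagrange multipliers and adiabatic limits. \emph{J. Differential Equations}, 257, 4277--4318, 2014. arXiv:1211.3028.

\bibitem[Tra01]{Tra01} L.~Traynor. Generating function polynomials for Legendrian links. \emph{Geom. Topol.}, 5, 719--760, 2001.

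\bibitem[Zan07]{Zan07} C.~Zanini. Singular perturbations of finite dimensional gradient flows. \emph{Discrete Contin. Dyn. Syst.}, 18, 657--675, 2007.

\end{thebibliography}
\end{document}
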